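# An elementary proof of the Salminen–Vallois theorem on diffusion local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a recurrent diffusion on $[0,\infty)$ whose inverse local time at $0$ has a subexponential Lévy measure $\nu$. Salminen and Vallois proved that $\mathbf P_x(L_t\le \ell)\sim (S(x)+\ell)\,\nu((t,\infty))$ and deduced a penalization theorem. Their proof rests on Krein's spectral theory. We obtain both results, under the same hypotheses, from one pathwise comparison and the exponential law of the local time at a hitting time. The proof uses no spectral theory, Laplace transform inversion, excursion measure or stochastic calculus.

## 1. Introduction

### 1.1 The theorems

Let $X$ be a regular recurrent diffusion on $[0,\infty)$, realized on the canonical space of continuous paths with filtration $(\mathcal C_u)$. As in [SV], the boundary $0$ is instantaneously reflecting, $+\infty$ is natural, the speed measure $m$ has no atoms, and the scale function $S$ satisfies $S(0)=0$.

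Let $H_x$ be the hitting time of $x$. Let $L$ be the local time at $0$, normalized as an occupation density with respect to $m$. Under $\mathbf P_0$, its inverse $\tau_\ell=\inf\{t:L_t>\ell\}$ is a driftless subordinator. Denote its Lévy measure by $\nu$ and put
$$N(t)=\nu((t,\infty)).$$
The hypothesis of [SV] is subexponentiality:

**(A)** $N(t)>0$ for all $t>0$, and independent variables $\xi_1,\xi_2$ with law $\nu|_{(1,\infty)}/N(1)$ satisfy $\mathbf P(\xi_1+\xi_2>t)\sim2\,\mathbf P(\xi_1>t)$.

Unless stated otherwise, limits are taken as $t\to\infty$.

**Theorem 1** ([SV, Propositions 4.1–4.3]). *Assume (A). Then*
$$\mathbf P_x(L_t\le\ell)\sim(S(x)+\ell)\,N(t)\qquad(x\ge0,\ \ell>0),\tag{1}$$
$$\mathbf P_x(H_0>t)\sim S(x)\,N(t)\qquad(x>0).\tag{2}$$

**Theorem 2** ([SV, Theorem 5.2]). *Assume (A). Let $h:[0,\infty)\to[0,\infty)$ be non-increasing, right-continuous and supported in $[0,K]$, with $\int_0^\infty h=1$. Then for every $u\ge0$,*
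$$\frac{\mathbf E_0[h(L_t)\mid\mathcal C_u]}{\mathbf E_0[h(L_t)]}\longrightarrow M_u:=S(X_u)h(L_u)+\int_{L_u}^\infty h(y)\,dy\tag{3}$$
*almost surely and in $L^1(\mathbf P_0)$. The process $M$ is a non-negative martingale with $M_0=1$. There is a probability measure $\mathbf Q$ on path space such that, for all $u\geq 0$ and $\Lambda\in\mathcal C_u$,*
$$\frac{\mathbf E_0[\mathbf 1_\Lambda h(L_t)]}{\mathbf E_0[h(L_t)]}\longrightarrow\mathbf E_0[\mathbf 1_\Lambda M_u]=\mathbf Q(\Lambda).$$

### 1.2 Previous work

The case $x=0$ of (1) is a statement about subordinators, due to Embrechts, Goldie and Veraverbeke [EGV]. For Bessel processes, Theorem 2 is due to Roynette, Vallois and Yor [RVY].

The only proof of the full theorems that I know is the one in [SV]. It quotes [EGV] and then takes four steps.

1. It derives spectral representations of $\mathbf P_x(H_0>t)$ and $N(t)$ from Krein's theory of strings and from eigenfunction estimates.
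2. It proves a Tauberian-type lemma and obtains (2).
3. It proves a convolution lemma for tail-equivalent laws and passes from (2) to (1).
4. It proves $\mathbf E_0M_u=1$ by a Doob–Meyer decomposition, a resolvent and Wronskian computation, stochastic calculus and a monotone class argument.

The later accounts [NRY, §3.2.3] and [PYY, §1.5] quote the theorem from [SV]. The closest related arguments are the following.

- Profeta [P] treats more general weights when $N$ is regularly varying with index in $(-1,0)$, using Krein's theory and a Tauberian theorem. Under a weaker tail condition he obtains time-integrated results.
- Profeta, Yano and Yano [PYY] remove the tail assumption by replacing $t$ with random clocks. This is a different limit.
- Yano and Yano [YY, proof of Theorem 1.2] obtain the limit of $\mathbf P_x(H_0>t)/N(t)$ from McKean's eigenfunction expansion. They also prove $\mathbf P_x(H_0>t)\le S(x)N(t)$ and use it for dominated convergence.
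- Jacka [J, Theorem 3.10] compares hitting-time tails of a birth and death chain from different starting points. His argument is probabilistic. It uses exponential tails of exit times and convolution properties of subexponential laws.

### 1.3 What is new

The contribution is the proof. Salminen and Vallois start at $x$ and cut the path at $H_0$, so they must first find the tail of $H_0$. We start at $0$ and cut the path at $H_x$. The elapsed time turns out to be negligible, and the local time accumulated is exactly exponential. Undoing the exponential averaging takes one differentiation, which produces $S(x)+\ell$.

This argument (Section 3) replaces steps 1–3. It needs no estimate on any hitting time, and (2) becomes a by-product. The same comparison, together with Fatou's lemma, replaces step 4 (Section 4). It also gives the two-sided bound (8), valid without (A), whose lower half I have not found in the literature.

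Section 5 proves the classical case $x=0$, which [SV] only quotes. Thus no result on subexponential laws is assumed. The description of the paths under $\mathbf Q$ in [SV, §5.3] is a separate result, independent of (A), and is not treated here.

## 2. Preliminaries

Besides path continuity and the strong Markov property, we use two textbook facts about diffusions [IM].

**(F1)** $L$ is a continuous additive functional that grows only when $X=0$. We have $\{L_t\le\ell\}=\{\tau_\ell\ge t\}$, and $\tau_0=H_0$ almost surely.

**(F2)** For $x>0$, the variable $L_{H_x}$ is exponential with mean $S(x)$ under $\mathbf P_0$.

To see (F2), note that the strong Markov property at the times $\tau_r$ makes $L_{H_x}$ memoryless. Its mean is the value at $y=0$ of the Green function $G(0,y)=S(x)-S(y)$ of the diffusion killed at $x$. See also [PYY, Lemma 3.1].

Throughout, write
$$q_t(x,\ell)=\mathbf P_x(L_t\le\ell).$$
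This is non-increasing in $t$ and non-decreasing in $\ell$. It is also **non-decreasing in $x$**. Indeed, for $0\le y\le x$, a path started at $x$ reaches $y$ without accumulating local time, so
$$q_t(y,\ell)=\mathbf P_x(L_{H_y+t}\le\ell)\le q_t(x,\ell).$$

Hypothesis (A) enters only through the following lemma, proved in Section 5.

**Lemma 3** ([C], [EGV]). *Under (A), for all $a,\ell>0$,*
$$N(t+a)\sim N(t)\qquad\text{and}\qquad q_t(0,\ell)\sim\ell N(t).$$

## 3. Proof of Theorem 1

The case $x=0$ is Lemma 3. Fix $x>0$ and put $s=S(x)$. By the strong Markov property at $H_x$ and (F2),
$$J_t(\ell):=\mathbf P_0(L_{H_x+t}\le\ell)=\frac1s\int_0^\ell e^{-(\ell-r)/s}\,q_t(x,r)\,dr.\tag{4}$$

**Lemma 4** (comparison). *For all $t,a,\ell>0$, with or without (A),*
$$q_{t+a}(0,\ell)-q_a(0,\ell)\,q_t(x,\ell)\ \le\ J_t(\ell)\ \le\ q_t(0,\ell).\tag{5}$$
*Consequently,*
$$q_t(x,\ell)\le(1+S(x))\,q_t(0,\ell+1).\tag{6}$$

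*Proof.* The upper bound in (5) holds because $L_t\le L_{H_x+t}$.

For the lower bound, start at $0$ and suppose that $L_{t+a}\le\ell$. If $H_x\le a$, then $L_{H_x+t}\le\ell$, an event of probability $J_t(\ell)$. Otherwise
$$X_a<x,\qquad L_a\le\ell,\qquad L_{a+t}-L_a\le\ell.$$
By the Markov property at time $a$ and monotonicity in the starting point, this event has probability at most $q_a(0,\ell)\,q_t(x,\ell)$. This proves (5).

For (6), apply (4) with $\ell+1$ in place of $\ell$, and keep only $r\in[\ell,\ell+1]$:
$$q_t(0,\ell+1)\ge J_t(\ell+1)\ge(1-e^{-1/s})\,q_t(x,\ell)\ge\frac{q_t(x,\ell)}{1+s}.\qquad\square$$

**Proof of (1).** Divide (5) by $N(t)$. Lemma 3 and (6) give
$$\ell-q_a(0,\ell)(1+s)(\ell+1)\le\liminf\frac{J_t(\ell)}{N(t)}\le\limsup\frac{J_t(\ell)}{N(t)}\le\ell.$$
Since $q_a(0,\ell)\to0$ as $a\to\infty$, we get $J_t(\ell)/N(t)\to\ell$. By (4), this says that for every $\ell>0$,
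$$\int_0^\ell g_t(r)\,dr\longrightarrow s\ell e^{\ell/s},\qquad\text{where } g_t(r)=e^{r/s}\,\frac{q_t(x,r)}{N(t)}.\tag{7}$$

We now use the usual monotone density argument. Each $g_t$ is non-decreasing, so for $0<\varepsilon<\ell$,
$$\frac1\varepsilon\int_{\ell-\varepsilon}^{\ell}g_t(r)\,dr\le g_t(\ell)\le\frac1\varepsilon\int_\ell^{\ell+\varepsilon}g_t(r)\,dr.$$
Let $t\to\infty$ using (7), and then let $\varepsilon\downarrow0$. We obtain
$$g_t(\ell)\longrightarrow\frac{d}{d\ell}\big(s\ell e^{\ell/s}\big)=(s+\ell)e^{\ell/s},$$
which is (1). $\square$

**Proof of (2).** Divide (5) by $\ell$ and let $\ell\downarrow0$, with $t$ and $a$ fixed. By (F1) and (4),
$$q_t(x,\ell)\to\mathbf P_x(H_0\ge t),\qquad J_t(\ell)/\ell\to\mathbf P_x(H_0\ge t)/s.$$
Every subordinator satisfies $\mathbf P(\tau_\ell\ge v)/\ell\to N(v)$ as $\ell\downarrow0$, at each continuity point $v>0$ of $N$ [S, Corollary 8.9]. So if $t$, $a$ and $t+a$ are continuity points,
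$$N(t+a)-N(a)\,\mathbf P_x(H_0\ge t)\le\mathbf P_x(H_0\ge t)/s\le N(t).$$
Rearrange, and approach arbitrary $t,a>0$ from the right through such points. This gives
$$\frac{S(x)\,N(t+a)}{1+S(x)N(a)}\le\mathbf P_x(H_0>t)\le S(x)\,N(t).\tag{8}$$
The derivation of (8) did not use (A). Under (A), divide by $N(t)$, let $t\to\infty$ using Lemma 3, and then let $a\to\infty$. $\square$

## 4. Proof of Theorem 2

**Almost sure convergence.** Write $h(y)=\mu((y,\infty))$, where $\mu=-dh$ is a finite measure on $(0,K]$. Since $S(x)+\ell$ is continuous in $\ell$, relation (1) also holds for $\mathbf P_x(L_t<\ell)$. Hence, for $x,b\ge0$,
$$
\begin{aligned}
\frac{\mathbf E_x[h(b+L_t)]}{N(t)}&=\int_{(b,K]}\frac{\mathbf P_x(L_t<r-b)}{N(t)}\,\mu(dr)\\
&\longrightarrow\int_{(b,K]}(S(x)+r-b)\,\mu(dr)=S(x)h(b)+\int_b^\infty h(y)\,dy.
\end{aligned}\tag{9}
$$
Bounded convergence applies because the integrand is at most $q_t(x,K)/N(t)$, which converges.

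Taking $x=b=0$ gives $\mathbf E_0[h(L_{t+u})]\sim N(t+u)\sim N(t)$. By the Markov property and (9),
$$Z_t:=\frac{\mathbf E_0[h(L_{t+u})\mid\mathcal C_u]}{N(t)}=\frac{\mathbf E_x[h(b+L_t)]}{N(t)}\bigg|_{x=X_u,\ b=L_u}\longrightarrow M_u.$$
This proves the almost sure convergence in (3).

**Convergence in $L^1$.** Put $W=(1+S(X_u))\mathbf 1_{\{L_u\le K\}}$. Inequality (6), which is trivial for $x=0$, gives
$$0\le Z_t\le h(0)\,\frac{q_t(0,K+1)}{N(t)}\,W.$$
The deterministic factor converges, so it suffices to show that $W$ is integrable. By (1), Fatou's lemma and the Markov property,
$$\mathbf E_0W\le\liminf\frac{\mathbf E_0[q_t(X_u,1);\,L_u\le K]}{N(t)}\le\lim\frac{q_{t+u}(0,K+1)}{N(t)}=K+1.$$
By dominated convergence, (3) holds in $L^1$.

**The remaining assertions.** As a process in $u$, the left side of (3) is a non-negative martingale of mean one. Its $L^1$ limit $M$ is therefore one too, and $M_0=1$. Integrating (3) over $\Lambda$ gives the stated limit. The probability measures $M_u\cdot\mathbf P_0|_{\mathcal C_u}$ are consistent, so Kolmogorov's extension theorem on the canonical space provides $\mathbf Q$. $\square$

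## 5. Proof of Lemma 3

This section follows classical ideas: Chistyakov's argument [C], the separation of small and large jumps in [EGV], and a crude form of Kesten's geometric bound.

Let $\xi,\xi_1,\xi_2,\dots$ be independent with law $\nu|_{(1,\infty)}/N(1)$. Put $T(t)=\mathbf P(\xi>t)$, so that $T(t)=N(t)/N(1)$ for $t\ge1$. Hypothesis (A) says that
$$D(t):=\mathbf E[T(t-\xi);\,\xi\le t]=\mathbf P(\xi_1+\xi_2>t)-T(t)\sim T(t).$$

**The first assertion.** For $t>a$,
$$D(t)\ge T(t)\,\mathbf P(\xi\le a)+T(t-a)\,\mathbf P(a<\xi\le t).$$
Divide by $T(t)$. Since $\mathbf P(\xi>a)>0$, we get $\limsup T(t-a)/T(t)\le1$. As $T$ is non-increasing, $T(t-a)\sim T(t)$, as required. In particular $T(t+1)\ge T(t)/2$ for large $t$, so $e^{-t}=o(T(t))$.

**The second assertion.** In law,
$$\tau_\ell=R+\xi_1+\dots+\xi_\kappa,$$
where $R$ is the sum of the jumps of size at most $1$, the variable $\kappa$ is Poisson with mean $\ell N(1)$, and all the variables are independent. Put
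$$p_k(t)=\mathbf P(R+\xi_1+\dots+\xi_k>t).$$
Since $\mathbf Ee^R=\exp\big(\ell\int_{(0,1]}(e^v-1)\,\nu(dv)\big)<\infty$, Markov's inequality gives $p_0(t)=o(T(t))$.

If $a\ge0$ and $p_k\le cT$ on $[a,\infty)$, then for $t\ge0$,
$$p_{k+1}(t)=\mathbf E[p_k(t-\xi)]\le T(t-a)+cD(t).\tag{10}$$
We use (10) in two inductions on $k$.

- Taking any $c>k$ and $a$ large gives $\limsup p_k(t)/T(t)\le k$ for all $k$.
- Choose $C\ge1$ with $p_0\le CT$ and $T+D\le CT$ on $[0,\infty)$. Taking $a=0$ gives $p_k\le C^{k+1}T$ on $[0,\infty)$ for all $k$.

Since $\mathbf E[C^{\kappa+1}]<\infty$, the reverse Fatou lemma yields
$$\limsup\frac{\mathbf P_0(\tau_\ell>t)}{N(t)}=\frac1{N(1)}\limsup\frac{\mathbf E[p_\kappa(t)]}{T(t)}\le\frac{\mathbf E\kappa}{N(1)}=\ell.$$

Finally, a single jump larger than $t$ during $[0,\ell]$ forces $\tau_\ell>t$. By (F1), therefore,
$$1-e^{-\ell N(t)}\le q_t(0,\ell)\le\mathbf P_0(\tau_\ell>t-1).$$
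Divide by $N(t)$ and use $N(t-1)\sim N(t)\to0$ to conclude that $q_t(0,\ell)\sim\ell N(t)$. $\square$

## References

Numbering refers to the arXiv version where one is listed.

[C] V. P. Chistyakov, A theorem on sums of independent positive random variables and its applications to branching random processes, *Theory Probab. Appl.* 9 (1964), 640–648.

[EGV] P. Embrechts, C. M. Goldie and N. Veraverbeke, Subexponentiality and infinite divisibility, *Z. Wahrsch. Verw. Gebiete* 49 (1979), 335–347.

[IM] K. Itô and H. P. McKean, *Diffusion Processes and Their Sample Paths*, Springer, 1965.

[J] S. Jacka, Markov chains conditioned never to wait too long at the origin, *J. Appl. Probab.* 46 (2009); arXiv:0906.3876.

[NRY] J. Najnudel, B. Roynette and M. Yor, *A Global View of Brownian Penalisations*, MSJ Memoirs 19, 2009; arXiv:0905.2220.

[P] C. Profeta, Penalizing null recurrent diffusions, *Electron. J. Probab.* 17 (2012), no. 69; arXiv:1111.3343.

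[PYY] C. Profeta, K. Yano and Y. Yano, Local time penalizations with various clocks for one-dimensional diffusions, *J. Math. Soc. Japan* 71 (2019); arXiv:1608.07006.

[RVY] B. Roynette, P. Vallois and M. Yor, Penalizing a BES($d$) process ($0<d<2$) with a function of its local time, V, *Studia Sci. Math. Hungar.* 45 (2008).

[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[SV] P. Salminen and P. Vallois, On subexponentiality of the Lévy measure of the diffusion inverse local time; with applications to penalizations, *Electron. J. Probab.* 14 (2009), 1963–1991; arXiv:0805.4353.

[YY] K. Yano and Y. Yano, On $h$-transforms of one-dimensional diffusions stopped upon hitting zero, *Séminaire de Probabilités XLVII*, Springer, 2015; arXiv:1409.3112.
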